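\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{prop}[thm]{\textbf{Proposition}}
\newtheorem{lem}[thm]{\textbf{Lemma}}
\newtheorem{corollary}[thm]{\textbf{Corollary}}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem*{thmn}{\textbf{Theorem}}
\newtheorem*{Defn}{\textbf{Definition}}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Sym{\operatorname{Sym}}
\def\Ind{\operatorname{Ind}}
\def\Nrd{\operatorname{Nrd}}
\def\sgn{\operatorname{sgn}}
\def\til{\widetilde}
\def\D{\mathcal{D}}
\def\Qbar{\overline{\mathbb{Q}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\title[$L$-indistinguishable eigenforms]{$L$-indistinguishable eigenforms from the powers of a Gr\"o{\ss}encharacter}
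\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ludwig's theorem on $L$-indistinguishable overconvergent eigenforms for a definite inner form of $\SL_2$. The non-classical form is obtained by integrating a limit of ordinary CM forms.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to reprove the main theorem of Ludwig's paper \cite{Lud}: an eigenvariety for an inner form of $\SL_2$ can have a point which is not classical, although its Hecke eigenvalues are those of a classical automorphic representation. We construct an eigenform for this point directly, without using the geometry of any eigenvariety.

Here is the setting. Let $B$ be a definite quaternion algebra over $\Q$, ramified at the set of places $S_B$. Write $\til{G}$ for its group of units and $G\subset\til{G}$ for the kernel of the reduced norm, and let $p\notin S_B$ be a prime. An idempotent $e\in C_c^\infty(G(\A_f^p),\Qbar)$, unramified outside a finite set $S\ni p$, determines an eigenvariety $\D(e)$. Its points are the pairs consisting of a character of a Hecke algebra $\cH_S$ and a weight, such that the character has finite slope and occurs in the overconvergent forms of that weight and of tame level $e$. In the same way one has eigenvarieties $\D(\til{e})$ for $\til{G}$.

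\begin{Defn}
A point of $\D(e)$ is \emph{classical} if its character is the system of eigenvalues of a classical form of the given weight and of tame level $e$.
\end{Defn}

Let $L$ be an imaginary quadratic field in which $p$ splits, and let $\pi(\til{\theta})$ be an automorphic representation of $\til{G}(\A)$ of weight $(k_1,k_2)$, unramified at $p$ and attached to a Gr\"o{\ss}encharacter $\til{\theta}$ of $L$. Put $k=k_1-k_2$. One of the two refinements of $\pi(\til{\theta})$ has critical slope, that is, $U_p$-slope $k+1$. It defines a point $\til{x}$ on a suitable $\D(\til{e})$, with eigenvalues $\psi_{\til{x}}$, and we put
\[
\phi(\til{x}):=(\psi_{\til{x}}|_{\cH_S},\,k).
\]

\begin{thmn}[Ludwig; Theorem \ref{mainthm} below]
One can choose $\pi(\til{\theta})$, $\til{e}$ and two idempotents $e_1,e_2$ for $G$ so that $\phi(\til{x})$ is a non-classical point of $\D(e_1)$ and a classical point of $\D(e_2)$.
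\end{thmn}

We prove this for all the data allowed in \cite[Theorem 4.3]{Lud}. In these examples $e_i$ is non-zero on exactly one member $\pi_i$ of the $L$-packet of $\pi(\til{\theta})$, where $\pi_2$ is automorphic and $\pi_1$ is not. The difficulty is to show that $\phi(\til{x})$ lies on $\D(e_1)$ at all.

Our argument runs as follows. Let $\theta$ be the restriction of $\til{\theta}$ to the norm one torus of $L$, and consider the characters $\theta^{1-n!}$ for large $n$. They have the same signs as $\theta$ in the Labesse--Langlands multiplicity formula at all finite places, and the opposite sign at infinity. Hence the member of their packet which corresponds to $\pi_1$ \emph{is} automorphic. This gives classical ordinary eigenforms of tame level $e_1$, whose weights tend $p$-adically to $-k-2$. A subsequence of them converges, and a $(k+1)$-fold primitive of the limit is the form we want. Nothing about the particular examples is needed for this, so we carry it out for arbitrary tame level (Proposition \ref{key}).

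The proof in \cite{Lud} goes through the $p$-adic Labesse--Langlands transfer of \cite{p-adicLL} and its two auxiliary eigenvarieties. It uses the classicality of forms of small slope to find a Zariski-dense set of stable points near $\til{x}$, and then compares irreducible components. For the split group $\SL_2$, Ludwig \cite{Lud2} later combined the density of stable points with the semicontinuity of fibre ranks. Johansson and Ludwig \cite{JoLu} go much further: over totally real fields, and also for inner forms, they compute the whole eigenspace, by describing the local rings of the eigenvariety with Galois deformation theory. We do not recover their multiplicities. On the other hand we need no transfer, no classicality theorem, no stable packets and no Galois representations. The only deep results we quote are the classical theorems of \cite{LL} and \cite{Ram}, on which \cite{Lud} relies as well.

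Several ingredients are borrowed. The examples, the idempotents and the argument for non-classicality are those of \cite{Lud}. The idea that a CM form of critical slope is the derivative of an ordinary CM form of negative weight is due to Coleman \cite[Proposition 7.1]{Col} in the case of modular forms; for the differential operator on a definite quaternion algebra see \cite{Buz1}. What we add is the observation that passing to negative weight interchanges the automorphic and the non-automorphic members of the packet, and that the theorem follows from this.
\vspace{3mm}

\textbf{Notation}. We identify $\C$ with $\Qbar_p$, compatibly with chosen embeddings of $\Qbar$ into both, and normalize the valuation by $v_p(p)=1$. The coefficient field $E\subset\Qbar_p$ is finite over $\Q_p$ and contains the values of the idempotents in use. The letter $S$ denotes a finite set of primes containing $p$ and the primes in $S_B$. Idempotents are tensor products $e=\otimes_{l\ne p}e_l$, where for $l\notin S$ the factor $e_l$ is the unit of the spherical Hecke algebra. The multiplicity of a representation $\pi$ in the automorphic spectrum of $G$ is $m(\pi)$. For a character $\chi$ of $\Q_l^*$ we write $\Ind(\chi)$ for the normalized principal series of $\SL_2(\Q_l)$.

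\section{Overconvergent forms and the multiplicity formula}

We only need forms of integral weight. Let $\Sigma$ be the monoid of matrices $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M_2(\Z_p)$ with $a\in\Z_p^*$, $c\in p\Z_p$ and $\det\sigma\neq0$, and let $I=\Sigma\cap\SL_2(\Z_p)$ be the Iwahori subgroup. For $k\in\Z$ let $A_k$ be the Tate algebra $E\langle z\rangle$, with the Gauss norm and the action
\[
(\sigma\cdot_kP)(z)=(a+cz)^k\,P\Big(\frac{b+dz}{a+cz}\Big).
\]
These operators have norm at most one, so $I$ acts by isometries.

Let $e$ be an idempotent and choose a compact open subgroup $K^p\subset G(\A_f^p)$ under which $e$ is bi-invariant. For an $E[I]$-module $V$ let $M(e,V)$ be the space of functions $f:G(\Q)\backslash G(\A_f)/K^p\to V$ such that
\[
f(gu)=u^{-1}f(g)\quad(u\in I)\qquad\text{and}\qquad e\cdot f=f.
\]
Let $X$ be a set of representatives for the finite set $G(\Q)\backslash G(\A_f)/K^pI$. Evaluation on $X$ identifies the functions satisfying the first condition with $\bigoplus_{x\in X}V^{\Gamma_x}$ for certain finite groups $\Gamma_x$. Hence $M(e,-)$ is an exact functor. We put $M(e,k):=M(e,A_k)$, with the norm $\|f\|=\sup_g|f(g)|=\max_{x\in X}|f(x)|$. For $k\ge0$, the forms with values in the polynomials of degree at most $k$ make up the finite-dimensional subspace $M(e,k)^{cl}$ of classical forms.

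The commutative algebra $\cH_S$ is generated by operators $h_l$, for $l\notin S$, and $u_0$. Here $h_l$ is the generator of the spherical Hecke algebra of $\SL_2(\Q_l)$ which acts on the spherical vector of an unramified $\Ind(\chi)$ by $1+\chi(l)+\chi(l)^{-1}$. The operator $u_0$ belongs to the double coset $I\left(\begin{smallmatrix}p^{-1}&\\&p\end{smallmatrix}\right)I=\bigsqcup_j\eta_jI$ and is given by
\[
(u_0f)(g)=\sum_{j=0}^{p^2-1}(p\eta_j)\cdot_kf(g\eta_j),\qquad p\eta_j=\begin{pmatrix}1&0\\pj&p^2\end{pmatrix}.
\]
Since $(p\eta_j)\cdot_kP=(1+pjz)^kP\big(p^2z/(1+pjz)\big)$, we see that in every weight
\begin{equation}\label{compact}
\|f\|\le1\quad\Longrightarrow\quad u_0f\text{ takes values in }C:=\cO_E[[pz]].
\end{equation}
The set $C$ is a compact subset of $E\langle z\rangle$.

By the construction of $\D(e)$ (\cite{Loe} and \cite[Lemma 5.9]{Buz2}), a pair $(\psi,k)$, with $\psi:\cH_S\to E$ a character and $\psi(u_0)\ne0$, is a point of $\D(e)$ if and only if $M(e,k)$ contains an eigenform with eigenvalues $\psi$. (The construction allows functions which are analytic only on smaller discs. As $u_0$ improves analyticity, this does not change the forms of finite slope.) For classical forms we have the usual decomposition
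\begin{equation}\label{classical}
M(e,k)^{cl}\otimes_E\C\cong\bigoplus_{\pi:\ \pi_\infty\cong\Sym^k}\big(e\cdot\pi_f^p\otimes\pi_p^I\big)^{\oplus m(\pi)},
\end{equation}
in which $u_0$ acts on $\pi_p^I$ as $p^k$ times the double coset operator. If $\pi_p=\Ind(\chi)$ with $\chi$ unramified, the two eigenvalues of $u_0$ are $p^{k+1}\chi(p)^{\pm1}$.

The following lemma says that eigenforms of negative weight can be integrated.

\begin{lem}\label{integrate}
Let $r\ge1$ and let $f\in M(e,-r-1)$ be an eigenform with eigenvalues $\psi$, where $\psi(u_0)\ne0$. Then $M(e,r-1)$ contains an eigenform on which each $h_l$ acts by $\psi(h_l)$ and $u_0$ acts by $p^{2r}\psi(u_0)$.
\end{lem}

\begin{proof}
Put $\partial=d/dz$. We use Bol's identity
\begin{equation}\label{bol}
\partial^r(\sigma\cdot_{r-1}P)=(\det\sigma)^r\,\sigma\cdot_{-r-1}(\partial^rP)\qquad(\sigma\in\Sigma).
\end{equation}
It suffices to check it for $P=z^s$. Write $y_1=a+cz$, $y_2=b+dz$ and $(s)_j=s(s-1)\cdots(s-j+1)$. Then $(r-1-s)_j\,(s)_{r-j}=(-1)^j(s)_r$, so Leibniz's rule gives
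\[
\partial^r(y_1^{r-1-s}y_2^s)=(s)_r\,y_1^{-1-s}y_2^{s-r}(y_1d-y_2c)^r,
\]
and $y_1d-y_2c=\det\sigma$.

By (\ref{bol}), $V:=\partial^rA_{r-1}$ is a $\Sigma$-stable subspace of $A_{-r-1}$. It contains $C$, because $p^i/((i+1)\cdots(i+r))\to0$ as $i\to\infty$. Since $f$ is a multiple of $u_0f$, it follows from (\ref{compact}) that $f\in M(e,V)$. By exactness we have a sequence
\[
0\longrightarrow M(e,r-1)^{cl}\longrightarrow M(e,r-1)\xrightarrow{\ \partial^r\ }M(e,V)\longrightarrow0,
\]
in which $\partial^rh_l=h_l\partial^r$ and $\partial^ru_0=p^{2r}u_0\partial^r$. The preimage $W$ of the line $Ef$ is therefore a finite-dimensional $\cH_S$-module which has the desired character as a quotient. As $\cH_S$ is commutative, $W$ contains an eigenvector for this character.
\end{proof}

We now recall the classical theory. Let $L=\Q(\delta)\subset B$, with $\delta^2\in\Q$, be an imaginary quadratic field. Fix an embedding $L\subset\C$, and let $\omega$ be the quadratic character of $L/\Q$ and $T\subset G$ the norm one torus of $L$. We call a character $\theta$ of $T(\Q)\backslash T(\A)$ \emph{regular} if $\theta_v^2\neq1$ for all $v\in S_B$. In that case $\theta_\infty(\gamma)=\gamma^r$ for an integer $r\ne0$, which we call the \emph{type} of $\theta$.

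Any extension of a regular $\theta$ to a Gr\"o{\ss}encharacter $\til{\theta}$ of $L$ gives an automorphic representation $\pi(\til{\theta})$ of $\til{G}(\A)$ \cite{JL}. The constituents of $\pi(\til{\theta})_v|_{G(\Q_v)}$ form a local $L$-packet $\Pi(\theta_v)$, which depends only on $\theta_v$. It consists of $\Sym^{|r|-1}$ if $v=\infty$, of the constituents of $\Ind(\theta_v)$ if $v$ splits in $L$, and of the constituents of $\Ind(\omega_v)$ if $v$ is inert and $\theta_v=1$. The global packet $\Pi(\theta)$ is the set of all $\otimes_v\pi_v$ with $\pi_v\in\Pi(\theta_v)$ for all $v$ and $\pi_v$ spherical for almost all $v$.

The endoscopic transfer of $\xi\in C_c^\infty(G(\Q_v))$ is the function on $T(\Q_v)$ given for $\gamma\neq\pm1$ by
\[
\xi^T(\gamma)=c_v\,\omega_v\Big(\frac{\gamma-\gamma^{-1}}{\delta}\Big)\,\big|(\gamma-\gamma^{-1})^2\big|_v^{1/2}\int_{L_v^*\backslash B_v^*}\xi(g^{-1}\gamma g)\,\omega_v(\Nrd g)\,dg .
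\]
The Haar measures and the normalizing constants $c_v\ne0$ are fixed once and for all as in \cite{LL}; their values will not matter.

\begin{thm}[Labesse--Langlands]\label{LLthm}
Let $\theta$ be a regular character.
\begin{enumerate}
\item For each place $v$ there are signs $\epsilon(\theta_v,\pi_v)=\pm1$ such that for all $\xi$
\[
\int_{T(\Q_v)}\xi^T(\gamma)\theta_v(\gamma)\,d\gamma=\sum_{\pi_v\in\Pi(\theta_v)}\epsilon(\theta_v,\pi_v)\operatorname{tr}\pi_v(\xi).
\]
If $v$ splits in $L$, all these signs are $1$. If $v\in S_B$ is finite, $\Pi(\theta_v)$ has two members, and their signs are opposite.
\item For $\pi\in\Pi(\theta)$ almost all signs are $1$, and $\pi$ is automorphic if and only if $\prod_v\epsilon(\theta_v,\pi_v)=1$.
\item An automorphic representation $\pi$ of $G(\A)$ with $\pi_l\in\Pi(\theta_l)$ for almost all $l$ belongs to $\Pi(\theta)$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are in \cite[\S\S2, 4 and 7]{LL}, see in particular Lemma 7.1 and Proposition 7.3 there; as $\theta\ne\theta^{-1}$, our packets are of type (a). For (3) see also \cite[Theorem 4.1.2]{Ram}. By the linear independence of characters, the identity in (1) determines the signs. We need to know the one at infinity.

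\begin{lem}\label{sign}
If $\theta$ has type $r$, then $\epsilon(\theta_\infty,\Sym^{|r|-1})=c\cdot\sgn(r)$, with $c$ independent of $r$.
\end{lem}

\begin{proof}
Up to a constant we may assume that $G(\R)$ and $T(\R)$ have volume one. Take for $\xi$ the character of $\Sym^{|r|-1}$, a class function with
\[
\xi(\gamma)=(\gamma^{|r|}-\gamma^{-|r|})/(\gamma-\gamma^{-1}).
\]
The reduced norm is positive on $B_\infty^*$, and the factor in front of the integral defining $\xi^T$ is a constant multiple of $\gamma-\gamma^{-1}$. So $\xi^T(\gamma)=c\,(\gamma^{-|r|}-\gamma^{|r|})$ with $c$ independent of $r$. The left hand side in Theorem \ref{LLthm}(1) is then $c\cdot\sgn(r)$. By Schur orthogonality the right hand side is the sign in question.
\end{proof}

\section{Eigenvalues at CM points}\label{cm}

From now on $\theta$ is a regular character of type $r=k+1\ge1$. We assume that $p$ splits in $L$, that $\theta_p$ is unramified, and that $L$ and $\theta$ are unramified outside $S$. For a split prime $l$, the choice of a place above $l$ identifies $T(\Q_l)$ with $\Q_l^*$; above $p$ we choose the place $w$ given by $L\subset\C=\Qbar_p$. For $l=p$ and for $l\notin S$ put
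\[
\alpha_l:=\begin{cases}\theta_l(l)&\text{if $l$ splits in $L$,}\\-1&\text{if $l$ is inert in $L$,}\end{cases}
\qquad\text{and}\qquad\beta:=p^r\alpha_p .
\]

\begin{lem}\label{units}
The numbers $\beta$ and $\alpha_l$, $l\notin S$, lie in one number field and are $p$-adic units.
\end{lem}

\begin{proof}
Let $U\subset T(\A_f)$ be a compact open subgroup on which $\theta$ is trivial. For $t=\gamma u\in T(\Q)U$ we have $\theta(t)=\theta_\infty(\gamma)^{-1}=\gamma^{-r}\in L$, and so
\[
v_p(\theta(t))=-r\,v_p(t_w).
\]
As $T(\Q)U$ has finite index in $T(\A_f)$, the values of $\theta$ on $T(\A_f)$ generate a finite extension of $L$, and the formula holds for all $t\in T(\A_f)$. It gives $v_p(\alpha_p)=-r$, and $v_p(\alpha_l)=0$ for split $l\notin S$.
\end{proof}

Enlarge $E$ so that it contains these numbers, and define $\varphi:\cH_S\to E$ by
\[
\varphi(h_l)=1+\alpha_l+\alpha_l^{-1},\qquad\varphi(u_0)=p^{2r}\beta^{-1}.
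\]
The unitary character $\theta_p$ is not quadratic, since $v_p(\alpha_p)\ne0$. Thus $\Ind(\theta_p)$ is irreducible and is the only member of $\Pi(\theta_p)$. In weight $k$ the eigenvalues of $u_0$ on its Iwahori invariants are $p^r\alpha_p=\beta$ and $p^r\alpha_p^{-1}=\varphi(u_0)$, of slopes $0$ and $2r$.

Suppose that $\til{\theta}$ extends $\theta$ and that $\pi(\til{\theta})$ has weight $(k_1,k_2)$, with $k_1-k_2=k$, and is unramified at $p$ and outside $S$. At a refinement $(\chi_1,\chi_2)$ of $\pi(\til{\theta})$ the operators $U_p$ and $u_0$ act by $\chi_2(p)p^{1/2-k_2}$ and $p^r\chi_2(p)/\chi_1(p)$. So $U_p^2/u_0$ acts by $\chi_1\chi_2(p)p^{-k_1-k_2}$. This is a root of unity, because the central character of $\pi(\til{\theta})$ is $|\cdot|^{-k_1-k_2}$ times a character of finite order. The two refinements therefore have $U_p$-slopes $0$ and $r$, and the point $\til{x}$ of critical slope satisfies
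\begin{equation}\label{phi}
\phi(\til{x})=(\varphi,k).
\end{equation}

\section{Construction of $L$-indistinguishable forms}

\begin{prop}\label{key}
Let $\theta$ be as in Section \ref{cm}, and let $e$ be an idempotent with $e\cdot\pi_f^p\neq0$ for some $\pi\in\Pi(\theta)$. Then $(\varphi,k)$ is a point of $\D(e)$. It is classical if and only if such a $\pi$ can be chosen to be automorphic.
\end{prop}

\begin{proof}
If $\pi$ is automorphic, then $\varphi$ occurs in $M(e,k)^{cl}$ by (\ref{classical}). Conversely, suppose that $\varphi$ occurs in the summand of (\ref{classical}) belonging to an automorphic $\pi'$. Then $e\cdot(\pi')_f^p\ne0$, and for $l\notin S$ the eigenvalue $\varphi(h_l)$ shows that $\pi'_l$ is the spherical member of $\Pi(\theta_l)$. So $\pi'\in\Pi(\theta)$ by Theorem \ref{LLthm}(3).

It remains to show that $\varphi$ occurs in $M(e,k)$ when $\pi$ is not automorphic, that is, when $\prod_v\epsilon(\theta_v,\pi_v)=-1$.

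\emph{Step 1: changing the sign.} The character $\theta$ has finite order on the maximal compact subgroup of $T(\A_f)$. For $n\ge2$ so large that this order divides $n!$, put
\[
N:=n!-1,\qquad\theta_n:=\theta^{-N},\qquad k(n):=rN-1.
\]
Then $\theta_{n,l}=\theta_l$ for every non-split prime $l$, and $\theta_{n,l}/\theta_l$ is unramified for every split prime $l$. In particular $\theta_n$ is regular, of type $-rN<0$.

We choose a member $\pi^{(n)}$ of $\Pi(\theta_n)$. At a non-split prime take $\pi^{(n)}_l=\pi_l$. At a split prime $l\neq p$ take a constituent of $\Ind(\theta_{n,l})$ which is not killed by $e_l$. There is one, because the trace of $e_l$ on $\Ind(\theta_l\chi)$ is an integer depending continuously on the unramified character $\chi$, hence constant, and it is positive for $\chi=1$. At $p$ and $\infty$ the only choices are $\Ind(\theta_p^{-N})$ and $\Sym^{k(n)}$.

The signs of $\pi^{(n)}$ and $\pi$ agree at the non-split primes, where the local data are the same, and at the split primes, where they are $1$. By Lemma \ref{sign} they are opposite at infinity. Hence $\pi^{(n)}$ is automorphic. The eigenvalues of $u_0$ on its summand in (\ref{classical}) are $p^{rN}\alpha_p^{\pm N}$, one of which is $\beta^N$. So there is a non-zero $f_n\in M(e,k(n))^{cl}$ with
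\begin{equation}\label{eigen}
h_lf_n=(1+\alpha_l^N+\alpha_l^{-N})f_n\quad(l\notin S),\qquad u_0f_n=\beta^Nf_n .
\end{equation}
For inert $l$ we have used that $N$ is odd. The form $f_n$ can be taken over $E$ because its eigenvalues lie in $E$.

\emph{Step 2: passing to the limit.} Scale $f_n$ so that $\|f_n\|=1$. As $\beta$ is a unit, (\ref{compact}) shows that $f_n=\beta^{-N}u_0f_n$ takes values in the compact set $C$. After passing to a subsequence, $f_n(x)$ converges for each $x$ in the finite set $X$. For $\sigma\in\Sigma$ we have
\[
\sigma\cdot_{k(n)}P=(a+cz)^{r\cdot n!}\,(\sigma\cdot_{-r-1}P),
\]
and $(a+cz)^{n!}\to1$ in $E\langle z\rangle$, since $a\in\Z_p^*$ and $c\in p\Z_p$. So the action of $\sigma$ in weight $k(n)$ tends in operator norm to its action in weight $-r-1$. It follows that $f(g):=\lim_nf_n(g)$ exists for every $g\in G(\A_f)$ and transforms under $I$ in weight $-r-1$. Moreover $f\neq0$, because $\max_{x\in X}|f(x)|=1$.

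Evaluated at a given $g$, the relation $e\cdot f_n=f_n$ and each of the relations (\ref{eigen}) involves the values of $f_n$ at a fixed finite set of points, so it passes to the limit. By Lemma \ref{units} we have $\alpha_l^N\to\alpha_l^{-1}$ and $\beta^N\to\beta^{-1}$. Thus $f\in M(e,-r-1)$ and
\begin{equation}\label{companion}
h_lf=\varphi(h_l)f\quad(l\notin S),\qquad u_0f=\beta^{-1}f .
\end{equation}

\emph{Step 3: integrating.} Lemma \ref{integrate}, applied to $f$, gives an eigenform in $M(e,k)$ on which $h_l$ acts by $\varphi(h_l)$ and $u_0$ acts by $p^{2r}\beta^{-1}=\varphi(u_0)$.
\end{proof}

We now specialize to the examples of \cite[Section 4]{Lud}. Let $q\geq5$ be a prime with $q\equiv3\bmod4$, let $L=\Q(\sqrt{-q})$ and let $p$ be split in $L$. Take $S_B=\{q,\infty\}$, so that $L$ embeds into $B$, and $S=\{p,q\}$. Let $k_1\ge k_2$ be integers such that $r=k_1-k_2+1$ is even. We consider automorphic representations $\pi(\til{\theta})$ of $\til{G}(\A)$ such that
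\begin{enumerate}
\item[(i)] $\til{\theta}_\infty(z)=(z\overline{z})^{-k_1-1/2}z^r$, so that $\pi(\til{\theta})$ has weight $(k_1,k_2)$;
\item[(ii)] $\pi(\til{\theta})$, or equivalently $\til{\theta}$, is unramified away from $q$;
\item[(iii)] the $L$-packet of $\pi(\til{\theta})_q$ has two members $\tau_1,\tau_2$.
\end{enumerate}
Put $\theta=\til{\theta}|_{T(\A)}$. Condition (iii) says that $\theta$ is regular. Indeed, $\theta_q\ne1$ is necessary for $\pi(\til{\theta})$ to exist on $\til{G}$, and if $\theta_q$ has order two, then the local packet is a singleton \cite[Lemma 7.1]{LL}.

\begin{lem}\label{exist}
For all $q,k_1,k_2$ as above there is a $\pi(\til{\theta})$ satisfying \textup{(i)--(iii)}.
\end{lem}

\begin{proof}
The group $T(\Q_q)$ is the product of $\{\pm1\}$ and an infinite pro-$q$ group, so it has a non-trivial character of odd order. Extend this to the units of $L_q$. Together with $\til{\theta}_\infty$ from (i) and the trivial character on the units at the other finite places, it defines a character of $\widehat{\cO}_L^*\times\C^*$. This character is trivial on $\cO_L^*=\{\pm1\}$, as $r$ is even. Since $(\widehat{\cO}_L^*\times\C^*)/\cO_L^*$ is open of finite index in $\A_L^*/L^*$, it extends to a Gr\"o{\ss}encharacter $\til{\theta}$, which is unramified away from $q$ and has $\theta_q^2\neq1$.
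\end{proof}

Fix any $\pi(\til{\theta})$ satisfying (i)--(iii). For $i=1,2$ let $\pi_i$ be the member of $\Pi(\theta)$ which is $\tau_i$ at $q$ and spherical at all other primes. By Theorem \ref{LLthm} exactly one of the two is automorphic, and we number them so that it is $\pi_2$. Let $e_i$ be spherical away from $q$, and let its factor at $q$ be an idempotent which is non-zero on $\tau_i$ and kills all other irreducible representations of $G(\Q_q)$. These are the special idempotents used in \cite{Lud}; as $G(\Q_q)$ is compact, the central idempotent of $\tau_i$ is an example. Finally let $\til{e}$ be any idempotent for $\til{G}$ which is spherical away from $q$ and does not kill $\pi(\til{\theta})_f^p$, and let $\til{x}\in\D(\til{e})(\Qbar_p)$ be the point of critical slope attached to $\pi(\til{\theta})$.

\begin{thm}\label{mainthm}
The pair $\phi(\til{x})$ is a non-classical point $x_1$ of $\D(e_1)$ and a classical point $x_2$ of $\D(e_2)$.
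\end{thm}

\begin{proof}
The packets at $p$ and $\infty$ are singletons, and for $l\notin S$ the packet $\Pi(\theta_l)$ has exactly one spherical member. So $\pi_i$ is the only $\pi\in\Pi(\theta)$ with $e_i\cdot\pi_f^p\ne0$. Now apply (\ref{phi}) and Proposition \ref{key}.
\end{proof}

\section{Consequences}

We keep the notation of Theorem \ref{mainthm}. The eigenspaces $M(e_1,k)^\varphi$ and $M(e_2,k)^\varphi$ are non-zero, and only the second contains a non-zero classical form. Forms in the two spaces have the same Hecke eigenvalues, hence the same Galois representation, so they are $L$-indistinguishable in the sense of \cite{Lud}. The proof also describes the first space. Let $\varphi'$ be the ordinary system of eigenvalues in (\ref{companion}).

\begin{corollary}
The pair $(\varphi',-k-2)$ is a point of $\D(e_1)$, and $\partial^{k+1}$ induces an isomorphism
\[
M(e_1,k)^{\varphi}\xrightarrow{\ \sim\ }M(e_1,-k-2)^{\varphi'}.
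\]
\end{corollary}

\begin{proof}
The point was constructed in Step 2 of the proof of Proposition \ref{key}. The kernel of $\partial^{k+1}$ consists of classical forms, so the map is injective by Theorem \ref{mainthm}. For $f\ne0$ in the target, the proof of Lemma \ref{integrate} gives a $\varphi$-eigenform whose image lies in $Ef$, and this image is non-zero by injectivity.
\end{proof}

\begin{rem}
The idempotents $e_1$ and $e_2$ are orthogonal, so for $e=e_1+e_2$ we have $M(e,k)=M(e_1,k)\oplus M(e_2,k)$. The point $(\varphi,k)$ of $\D(e)$ is therefore classical, while its eigenspace contains non-classical forms. This is the phenomenon studied in \cite{Lud2} and \cite{JoLu}.
\end{rem}

\end{document}
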